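\documentclass[onecolumn,amsmath,amssymb,11pt,pra,notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}

\newcommand{\der}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\begin{document}

\title{\bf Relative volumes of multimode Gaussian quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hilbert-Schmidt geometry of Gaussian channels with $n$ input and $m$ output modes, for any Gaussian reference state of the Choi-Jamio{\l}kowski isomorphism. Relative volumes in this geometry were previously known for $n=m=1$. For all $n$ and $m$, we express the total volume through a Schur function and obtain the relative volume of the incompatibility breaking channels as a ratio of two determinants with elementary entries. The relative volume of the entanglement breaking channels is computed exactly when $\min(n,m)=1$, and otherwise up to an explicit factor that does not depend on the reference state. Finally, we show that both fractions decay exponentially in $n^3$ for $n=m$, and we find the two rates exactly.
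\end{abstract}

\maketitle

\section{Introduction}

Entanglement and steering can be distributed through a noisy channel only if the noise is not too strong. The channels that fail at the first task are called {\it entanglement breaking} (EB)~\cite{HSR,Holevo}. Those that fail at the second make measurements jointly measurable and are called {\it incompatibility breaking} (ICB)~\cite{HKS,Kiukas}. Once the set of channels carries a metric, one can ask what fraction of its volume each class occupies. In quantum optics, the relevant set consists of the Gaussian channels~\cite{Weedbrook}, which typically couple many modes.

Siudzi\'nska, Luoma, and Strunz~\cite{SLS} answered this question for one input and one output mode. They transferred the Hilbert-Schmidt metric of Gaussian states~\cite{Link,Sohr} to channels by the Choi-Jamio{\l}kowski (CJ) isomorphism of Ref.~\cite{Kiukas}, divided out the infinite volume of the symplectic group, and integrated in purity-seralian coordinates. Related work deals with volumes of finite-dimensional channels~\cite{Szarek,Pauli}, the information geometry of Gaussian channels and states~\cite{Monras,Felice}, and a different ensemble of multimode covariance matrices, whose separability probability was estimated numerically~\cite{LNS}. To our knowledge, no relative volume has been computed for Gaussian channels beyond one mode. The purity-seralian coordinates are specific to two-mode CJ states. Moreover, the partial transposition no longer decides separability when both sides have at least two modes~\cite{WW}.

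In this article, we treat any numbers $n$ and $m$ of input and output modes. The main step is to normalize the noise matrix of the channel and to let the symplectic form of the output vary instead. The Hilbert-Schmidt measure then becomes a power of a Pfaffian, and complete positivity becomes a bound on an operator norm. This gives access to the Harish-Chandra integral for the orthogonal group~\cite{HC} and to the methods built on it in random matrix theory~\cite{Defosseux,FILZ,KFI,FKK}. We obtain the ICB fraction exactly for all $n,m$, and the EB fraction exactly for $\min(n,m)=1$. The volumes of Ref.~\cite{SLS} are the first case of these formulas. For $n,m\geq2$, we do not find the EB fraction in closed form, but we enclose it between explicit bounds. If $n=m$ and each reference mode has a fixed purity $\mu$, the two fractions are
\begin{equation}\label{headline}
P_{EB}=\mu^{3n^3}e^{O(n^2\ln n)},\qquad
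P_{ICB}=\Big(\frac{2\mu}{1+\mu}\Big)^{3n^3}e^{O(n^2\ln n)}.
\end{equation}

Section~\ref{sec:ch} fixes the notation. The volume element and its reduction by the symplectic group are derived in Section~\ref{sec:geo}. In Section~\ref{sec:eb}, we integrate over the output symplectic form for each class of channels. The main results are Propositions~\ref{prop:total}--\ref{prop:large} of Section~\ref{sec:vol}. We close with open questions, and the random matrix computations are collected in the appendices.

\section{Multimode Gaussian channels and their Choi-Jamio{\l}kowski states}\label{sec:ch}

Let $\Omega_n=\bigoplus_{j=1}^n\omega$ with $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. As in Ref.~\cite{SLS}, all displacements are set to zero. An $n$-mode Gaussian state is then a real symmetric matrix $\Sigma\geq\ii\Omega_n$. A Gaussian channel from $n$ to $m$ modes acts by $\Sigma\mapsto M^T\Sigma M+N$, where $M$ is a real $2n\times2m$ matrix and $N$ is real symmetric. It is completely positive if and only if $N\geq\ii(\Omega_m-M^T\Omega_nM)$. The channels with $\det N=0$ form a null set, so we assume $N>0$.

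Fix a reference state $\sigma$ of the input with symplectic eigenvalues $\nu_1\geq\dots\geq\nu_n>1$, and put $\mu_j=1/\nu_j$. Its covariance matrix is $S_\sigma^TDS_\sigma$, with $S_\sigma$ symplectic and $D=\bigoplus_j\nu_j\I_2$. The substitution $M\mapsto S_\sigma M$ preserves $\der M$ and $M^T\Omega_nM$, so we may take $S_\sigma=\I$. The CJ state of the channel has the covariance matrix~\cite{Kiukas,SLS}
\begin{equation}\label{CJ}
\Sigma=\begin{pmatrix}N+M^TDM&M^TZ\\ ZM&D\end{pmatrix},\qquad
Z=\bigoplus_{j=1}^n\sqrt{\nu_j^2-1}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
The manifold of channels has dimension $d=m(2m+1)+4mn$. Throughout, we use
\begin{equation}\label{par}
k=\min(n,m),\quad \kappa=\frac d2,\quad p=\kappa-2m+1,\quad c=\kappa+2m+1,\quad \alpha=n+\frac c2 .
\end{equation}
Note that $p\geq5/2$.

A real antisymmetric $2m\times2m$ matrix $A$ has eigenvalues $\pm\ii a_j$ with $a_j\geq 0$. We call $a_1,\dots,a_m$ its singular values, so that $\|A\|=\max_ja_j$ and $|\Pf A|=\prod_ja_j$. For real symmetric $N$, the conditions $N\geq\ii A$ and $N\geq-\ii A$ are equivalent. We write $\Delta(x)=\prod_{i<j}(x_j-x_i)$ for the Vandermonde determinant. The Lebesgue measure satisfies~\cite{FILZ,KFI}
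\begin{equation}\label{jac}
\der A\propto\Delta(a^2)^2\,\der a\,\der O,\qquad \der(F^TAF)=|\det F|^{2m-1}\der A,
\end{equation}
where $A=O(\bigoplus_ja_j\omega)O^T$ and $\der O$ is the Haar measure on $O(2m)$.

\section{Geometry of multimode Gaussian channels}\label{sec:geo}

The Hilbert-Schmidt line element of Gaussian states is~\cite{Link,SLS}
\begin{equation}\label{line}
\der s^2=\frac{2\Tr[(\Sigma^{-1}\der\Sigma)^2]+[\Tr(\Sigma^{-1}\der\Sigma)]^2}{16\sqrt{\det\Sigma}} .
\end{equation}
We restrict it to the states (\ref{CJ}).

\begin{Proposition}\label{prop:dV}
Let $Y=N+M^TD^{-1}M$. Up to a factor that depends only on $n$, $m$, and $\sigma$, the volume element of the Gaussian channels is
\begin{equation*}
\der V=(\det Y)^{-\alpha}\,\der M\,\der N .
\end{equation*}
\end{Proposition}

\begin{proof}
Put $K=D^{-1}ZM$ and $L=\left(\begin{smallmatrix}\I&0\\K&\I\end{smallmatrix}\right)$. The matrix $Z$ commutes with $D$, and $Z^2=D^2-\I$. Hence,
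\begin{equation*}
\Sigma=L^T\begin{pmatrix}Y&0\\0&D\end{pmatrix}L,\qquad
\der\Sigma=L^T\begin{pmatrix}\der Y&\der K^TD\\ D\,\der K&0\end{pmatrix}L .
\end{equation*}
With $y=Y^{-1/2}\der Y\,Y^{-1/2}$ and $x=\der M\,Y^{-1/2}$, eq.~(\ref{line}) becomes
\begin{equation*}
\der s^2=\frac{2\Tr y^2+(\Tr y)^2+4\Tr[x^T(D-D^{-1})x]}{16\sqrt{\det D\det Y}} .
\end{equation*}
The numerator is a positive definite quadratic form in $(x,y)$ with constant coefficients. The maps $\der Y\mapsto y$ and $\der M\mapsto x$ have determinants $(\det Y)^{-m-1/2}$ and $(\det Y)^{-n}$, and the denominator contributes $(\det Y)^{-d/4}$. These exponents add up to $-\alpha$. Finally, $\der M\,\der Y=\der M\,\der N$.
\end{proof}

The group $Sp(2m)$ acts on the output by $(M,N)\mapsto(MS,S^TNS)$ and preserves $\der V$. Its infinite Haar volume is a common factor of all the volumes of interest. To remove it, choose a function $\chi\geq0$ with $\int\chi(MS,S^TNS)\,\der S=1$ for all $(M,N)$; for example, divide $e^{-\Tr N}$ by its integral over the group. For an invariant set $\cC$, define
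\begin{equation*}
V(\cC)=\int_{\cC}\chi\,\der V .
\end{equation*}
This does not depend on $\chi$. Indeed, one can insert the group integral of another choice $\chi'$, move the group action from $\chi'$ to $\chi$, and use the unimodularity of $Sp(2m)$. Splitting off the Haar measure, as in Ref.~\cite{SLS}, amounts to taking $\chi$ to be a function of the group coordinate alone.

To a channel, we assign the triple $(N,B,J)=(N,M^T\Omega_nM,\Omega_m)$. Each of our classes is defined by a condition on this triple that makes sense for all antisymmetric $B,J$ and is invariant under simultaneous congruence by $GL(2m,\mathbb R)$. We denote the indicator function of such a condition by $1_\cC(N,B,J)$.

\begin{Proposition}\label{prop:red}
With constants of proportionality independent of $\cC$,
\begin{align}
V(\cC)&\propto\int\frac{|\Pf J|^p}{\det(\I+X^TD^{-1}X)^{\alpha}}\,1_\cC(\I,X^T\Omega_nX,J)\,\der X\,\der J,\label{gaugeN}\\
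V(\cC)&\propto\int_{\|X\|<1}|\Pf J|^p\;1_\cC(\I-X^TX,X^TD\Omega_nX,J)\,\der X\,\der J,\label{gaugeY}
\end{align}
where $X$ is a real $2n\times2m$ matrix and $J$ is a real antisymmetric $2m\times2m$ matrix.
\end{Proposition}

\begin{proof}
Write $N=(FF^T)^{-1}$ and $M=XF^{-1}$ with $F\in GL(2m,\mathbb R)$. The image of the Haar measure $\der F$ is proportional to $(\det N)^{-m-1/2}\der N$, and $\der M=(\det N)^n\der X$. Therefore, $\der V$ is proportional to the image of
\begin{equation*}
|\det F|^{\kappa}\det(\I+X^TD^{-1}X)^{-\alpha}\,\der F\,\der X .
\end{equation*}
Congruence by $F$ sends the triple of the channel to $(\I,X^T\Omega_nX,J)$, where $J=F^T\Omega_mF$ and $|\Pf J|=|\det F|$. The symplectic group acts by $F\mapsto S^{-1}F$ and leaves $X$ fixed. Its cosets are labeled by the invertible antisymmetric matrices $J$. By eq.~(\ref{jac}), the invariant measure on the cosets is $|\Pf J|^{1-2m}\der J$. The measure $\der F$ decomposes into this measure and $\der S$, and the integral of $\chi$ over each coset is one. This gives eq.~(\ref{gaugeN}). The same argument with $Y=(FF^T)^{-1}$ and $M=D^{1/2}XF^{-1}$ gives eq.~(\ref{gaugeY}).
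\end{proof}

\section{Entanglement and incompatibility breaking conditions}\label{sec:eb}

In terms of the triples, the set of all Gaussian channels (GC) and its two subsets are described by
\begin{equation}\label{classes}
\begin{aligned}
\text{GC}:&\quad N\geq\ii(J-B),\\
\text{ICB}:&\quad N\geq\ii(J-B)\ \text{ and }\ N\geq\ii B,\\
\text{EB}:&\quad N=N_1+N_2\ \text{ with real symmetric }\ N_1\geq\ii J,\ N_2\geq\ii B .
\end{aligned}
\end{equation}
The last line is Theorem~2 of Holevo~\cite{Holevo}. The second is the criterion of Heinosaari, Kiukas, and Schultz~\cite{HKS} for breaking the incompatibility of Gaussian measurements, which is the notion used in Ref.~\cite{SLS}. The three sets of triples are convex cones, and $\text{EB}\subset\text{ICB}\subset\text{GC}$.

For $N=\I$, the first two conditions involve only the norms $\|J-B\|$ and $\|B\|$. The integration over $J$ in eq.~(\ref{gaugeN}) thus leads to the functions
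\begin{equation*}
g(B)=\int_{\|J-B\|\leq1}|\Pf J|^p\,\der J,\qquad f(B)=\int|\Pf J|^p\,1_{EB}(\I,B,J)\,\der J .
\end{equation*}
Both depend only on the singular values $b_j$ of $B$. Also, $f(0)=g(0)$, and $f(B)=0$ for $\|B\|>1$. Let $\langle\cdot\rangle$ be the average over $B=X^T\Omega_nX$, where $X$ has a probability density proportional to $\det(\I+X^TD^{-1}X)^{-\alpha}$. The relative volumes $P_\cC=V(\cC)/V(\text{GC})$ are
\begin{equation}\label{P}
P_{ICB}=\frac{\langle g(B)1_{\|B\|\leq1}\rangle}{\langle g(B)\rangle},\qquad
P_{EB}=\frac{\langle f(B)\rangle}{\langle g(B)\rangle}.
\end{equation}
Here, at most $k$ singular values of $B$ are different from zero.

To describe $g$, let $\pi_l$, for $0\leq l<m$, be the even polynomial of degree at most $2l$ such that
\begin{equation}\label{pi}
\binom{\kappa-1}{2r}\int_{-1}^1\pi_l(a)\,|a|^{\kappa-1-2r}\,\der a=\delta_{rl},\qquad r=0,\dots,l .
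\end{equation}
The Cauchy matrices $[1/(\kappa+2j-2r)]_{r,j}$ are invertible, so $\pi_l$ exists, is unique, and has degree exactly $2l$. Define
\begin{equation}\label{phi}
\varphi_l(b)=\int_{-1}^1\pi_l(a)\,|a+b|^{\kappa-1}\,\der a .
\end{equation}
By eq.~(\ref{pi}), $\varphi_l(b)=b^{2l}+o(b^{2l})$ as $b\to0$. For example, $2\varphi_0(b)=(1+b)^\kappa+\sgn(1-b)|1-b|^\kappa$ for $b\geq0$.

\begin{Lemma}\label{lem:g}
If $B$ has distinct non-zero singular values $b_1,\dots,b_k$ and the other $m-k$ vanish, then
\begin{equation*}
\frac{g(B)}{g(0)}=\frac{\det[\varphi_l(b_j)]}{\Delta(b^2)\prod_jb_j^{2(m-k)}},\qquad 1\leq j\leq k,\quad m-k\leq l<m .
\end{equation*}
\end{Lemma}

The proof is given in Appendix~\ref{app:HC}. The function $f$ is harder to handle, because the EB condition contains the unknown matrices $N_1$ and $N_2$. Nevertheless, it is within a constant factor of a product.

\begin{Lemma}\label{lem:f}
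For $\|B\|<1$,
\begin{equation*}
\prod_j(1-b_j)^\kappa\leq\frac{f(B)}{g(0)}\leq\kappa^{m^2}\prod_j(1-b_j)^\kappa .
\end{equation*}
For $m=1$, the first inequality is an equality.
\end{Lemma}

\begin{proof}
Let $|B|=\sqrt{B^TB}$, $W=(\I-|B|)^{-1}$, and $A=W^{1/2}JW^{1/2}$. By eq.~(\ref{jac}),
\begin{equation*}
|\Pf J|^p\der J=\prod_j(1-b_j)^\kappa\,|\Pf A|^p\der A .
\end{equation*}
If $\|A\|\leq1$, then $(\I,B,J)$ is EB with $N_1=\I-|B|$ and $N_2=|B|$. This proves the lower bound.

Conversely, let $(\I,B,J)$ be EB. For Hermitian matrices, $T\geq\pm H$ implies $\Tr T\geq\Tr|H|$. We apply this to $W^{1/2}N_1W^{1/2}$ and $W^{1/2}N_2W^{1/2}$. As $W$ commutes with $B$, we get $\Tr W\geq2\sum_ja_j+\Tr(W|B|)$, that is, $\sum_ja_j\leq m$. For $m=1$, this is again $\|A\|\leq1$.

For $m\geq2$, we have to compare the integrals of $\Delta(a^2)^2\prod_ja_j^p$ over the simplex $\sum_ja_j\leq m$ and over the cube $[0,1]^m$. On the simplex, the inequality of arithmetic and geometric means gives $\Delta(a^2)^2\leq2^{m(m-1)}\Delta(a)^2$. Put $x=p+m$. The Laguerre form of Selberg's integral and the Cauchy determinant give, with $0\leq i,j<m$ on the right-hand sides,
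\begin{align*}
\int_{\text{simplex}}\Delta(a)^2\prod a^p\,\der a&=\frac{m^{mx}\,m!}{\Gamma(mx+1)}\prod_jj!\,\Gamma(p+j+1),\\
\int_{\text{cube}}\Delta(a^2)^2\prod a^p\,\der a&=m!\det\Big[\frac1{p+1+2i+2j}\Big]=\frac{m!\,2^{m(m-1)}\prod_jj!^2}{\prod_{i,j}(p+1+2i+2j)} .
\end{align*}
The ratio in question is therefore at most
\begin{equation*}
\frac{m^{mx}\,\Gamma(x)^m}{\Gamma(mx+1)}\prod_{i,j}(p+1+2i+2j).
\end{equation*}
Since $x\geq8$, Stirling's bounds yield $\Gamma(x)\leq(x/e)^x$ and $\Gamma(mx+1)\geq(mx/e)^{mx}$, so the fraction is at most one. The $m^2$ factors of the product have the arithmetic mean $\kappa$.
\end{proof}

With one input mode, $B$ has rank two, and we can find $f$ exactly.

\begin{Lemma}\label{lem:rank2}
If $B$ has only one non-zero singular value $b<1$, then
\begin{equation*}
\frac{f(B)}{g(0)}=(1-b)^\kappa(1+\gamma b),\qquad \gamma=\frac{\kappa(m-1)}{2m-1}.
\end{equation*}
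\end{Lemma}

\begin{proof}
Lemma~\ref{lem:f} covers $m=1$, so let $m\geq2$ and $B=bE$ with $E=\omega\oplus0$. We first simplify the EB condition, then show that $f/(1-b)^\kappa$ is affine in $b$, and finally compute its slope.

Write $J=\left(\begin{smallmatrix}x\omega&U\\-U^T&K\end{smallmatrix}\right)$. The EB condition implies $\|J\pm bE\|\leq1$, and hence $\|K\|\leq1$. Up to a null set, $\|K\|<1$ and $K$ is invertible. Introduce
\begin{equation*}
W=U(\I+K^2)^{-1/2},\qquad s\,\omega=x\omega+WKW^T,\qquad Q=WW^T .
\end{equation*}
The Schur complement of the block $\I+\ii K$ in $\I+\ii J$ is $\I-Q+\ii s\omega$. Thus, $\|J\pm bE\|\leq1$ holds for both signs if and only if
\begin{equation}\label{rs}
Q\leq\I\qquad\text{and}\qquad r:=\sqrt{\det(\I-Q)}\geq|s|+b .
\end{equation}
Conversely, (\ref{rs}) implies the EB condition with $N_2=(b/r)(\I-Q)\oplus0$ and $N_1=\I-N_2$. This is the channel form of the separability criterion of Werner and Wolf~\cite{WW}.

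In the new variables,
\begin{equation*}
\der J=\det(\I+K^2)\,\der s\,\der W\,\der K,\qquad \Pf J=\Pf K\,\Pf(s\omega+WK^{-1}W^T).
\end{equation*}
Let $w=\sqrt{\det Q}$ and $W=Q^{1/2}R$, where $R$ has two orthonormal rows. Then $\der W\propto w^{2m-5}\der Q\,\der R$ \cite{Muirhead}, and the last Pfaffian equals $s+w\Pf(RK^{-1}R^T)$. The integration over $K$ and $R$ therefore produces a function $\Psi(s,w)$ that is homogeneous of degree $p$. After integration over the eigenvectors of $Q$, one has $\der Q\propto\der(\Tr Q)\,\der(\det Q)\propto rw\,\der r\,\der w$, because $r^2=1-\Tr Q+w^2$. The range $0\leq Q\leq\I$ corresponds to $r,w\geq0$ with $r+w\leq1$. Integrating over $|s|+b\leq r\leq1-w$, we arrive at
\begin{equation*}
f(bE)\propto\int_{w\geq0,\ |s|+w\leq1-b}\Psi(s,w)\,w^{2m-4}\,(1-b-w-|s|)(1+b-w+|s|)\,\der s\,\der w .
\end{equation*}
Now rescale $s$ and $w$ by $1-b$. This extracts the factor $(1-b)^{p+2m-1}=(1-b)^\kappa$, and $b$ remains only in the last bracket, which is affine in $b$. Hence, the formula holds with some constant $\gamma$.

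To find $\gamma$, write $J=\rho\Theta$ with $\|\Theta\|=1$. Then $|\Pf J|^p\der J\propto\rho^{m\kappa-1}\der\rho\,\der\tau(\Theta)$, where $\tau$ is an $O(2m)$-invariant probability measure. By convexity, the conditions $\|\rho\Theta\pm bE\|\leq1$ define an interval $0\leq\rho\leq\rho_b(\Theta)$ with $1-b\leq\rho_b\leq1$. So $f(bE)/g(0)=\int\rho_b^{m\kappa}\der\tau$. For almost every $\Theta$, the largest eigenvalue of $\ii\Theta$ is simple, with an eigenvector $(u+\ii v)/\sqrt2$ built from real orthonormal $u,v$. First-order perturbation theory gives $\rho_b=1-b|u^TEv|+o(b)$. By dominated convergence,
\begin{equation*}
\gamma-\kappa=-m\kappa\,\E|u_1v_2-u_2v_1|,
\end{equation*}
where $u,v$ span a uniformly random plane in $\mathbb R^{2m}$. The parallelogram spanned by two standard Gaussian vectors in $\mathbb R^q$ has mean area $q-1$, and its area is independent of its plane. Projecting it from $\mathbb R^{2m}$ to the first two coordinates shows that $\E|u_1v_2-u_2v_1|=1/(2m-1)$.
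\end{proof}

\section{Relative volumes}\label{sec:vol}

It remains to average over $B$. In what follows, $[\,\cdot\,|\,\cdot\,]$ denotes a square matrix with rows labeled by $i$ and with two groups of columns, the first of which may be empty. The formulas are written for distinct $\nu_i$. The averages in eq.~(\ref{P}) are continuous in the $\nu_i$, so coinciding values are obtained as limits.

\begin{Lemma}\label{lem:law}
The non-zero singular values $b_1,\dots,b_k$ of $B$ have a joint density proportional to
\begin{equation*}
\Delta(b^2)\prod_jb_j^{2(m-k)}\,\det\big[\nu_i^{-c-1-2r}\,\big|\,(\nu_i+b_j)^{-c}\big],\qquad 1\leq i\leq n,\quad 0\leq r<n-k,\quad 1\leq j\leq k .
\end{equation*}
\end{Lemma}

This is proven in Appendix~\ref{app:law}. We start with the total volume. For $q\geq m$ variables, let
\begin{equation}\label{schur}
s(y_1,\dots,y_q)=\frac{\det\big[y_i^{\,r}\,\big|\,y_i^{\,p/2+q-m+l}\big]}{\Delta(y)},\qquad 0\leq r<q-m,\quad 0\leq l<m,
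\end{equation}
extended by continuity to coinciding arguments. This is the Schur function of the rectangular diagram with $m$ rows of the (possibly non-integer) length $p/2$. We write $1^{2m}$ for $2m$ arguments equal to one.

\begin{Proposition}\label{prop:total}
The volume $V(\mathrm{GC})\propto\langle g(B)\rangle$ is finite, and
\begin{equation*}
\cS:=\frac{\langle g(B)\rangle}{g(0)}=\frac{s(\nu_1^2,\dots,\nu_n^2,1^{2m})}{s(1^{2m})} .
\end{equation*}
\end{Proposition}

The proof is given in Appendix~\ref{app:total}. Next, for functions $u_l$ on $(0,\infty)$, define the $n\times n$ determinant
\begin{equation}\label{Dfun}
\cD[u_l]=\det\bigg[\nu_i^{-c-1-2r}\,\bigg|\,\int_0^\infty\frac{u_l(b)\,\der b}{(\nu_i+b)^c}\bigg],\qquad 0\leq r<n-k,\quad m-k\leq l<m .
\end{equation}

\begin{Proposition}\label{prop:ICB}
For all $n$, $m$, and $\sigma$, the relative volume of the incompatibility breaking channels is
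\begin{equation*}
P_{ICB}=\frac{\cD[\varphi_l\,1_{b\leq1}]}{\cD[\varphi_l]} .
\end{equation*}
\end{Proposition}

\begin{proof}
Insert Lemmas~\ref{lem:g} and~\ref{lem:law} into eq.~(\ref{P}). The factor $\Delta(b^2)\prod_jb_j^{2(m-k)}$ cancels. Both averages then have the form
\begin{equation*}
\int\det[u_l(b_j)]\,\det\big[\nu_i^{-c-1-2r}\,\big|\,(\nu_i+b_j)^{-c}\big]\,\der b=k!\,\cD[u_l]
\end{equation*}
with a common normalization. The equality is Andr\'eief's identity, obtained by expanding the first determinant and integrating the second one column by column.
\end{proof}

\begin{Proposition}\label{prop:EB}
For all $n$, $m$, and $\sigma$, the relative volume of the entanglement breaking channels satisfies
\begin{equation}\label{sandwich}
P_0\leq P_{EB}\leq\kappa^{m^2}P_0,\qquad P_0=\frac{\cD[b^{2l}(1-b)^\kappa1_{b\leq1}]}{\cD[\varphi_l]} .
\end{equation}
For $m=1$ and any $n$, one has $P_{EB}=P_0$. For $n=1$ and any $m$, with $\nu=\nu_1$,
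\begin{equation}\label{EBn1}
P_{EB}=\frac{\kappa+1+m(\kappa+2)\nu}{(\kappa+1)(1+\nu)^{2m}}\;\frac{s(1^{2m})}{s(\nu^2,1^{2m})} .
\end{equation}
\end{Proposition}

\begin{proof}
Note that $\Delta(b^2)\prod_jb_j^{2(m-k)}(1-b_j)^\kappa=\det[b_j^{2l}(1-b_j)^\kappa]$ with $m-k\leq l<m$. The first two claims follow from Lemma~\ref{lem:f} as in the previous proof. For $n=1$, the density of $b$ is $\nu^{\kappa+2}b^{2m-2}(\nu+b)^{-c}/\mathrm B(2m-1,\kappa+2)$, where $\mathrm B$ is the beta function. In Lemma~\ref{lem:rank2}, write $1+\gamma b=(1-b)+(1+\gamma)b$, and apply
\begin{equation*}
\int_0^1\frac{b^{x-1}(1-b)^{y-1}}{(\nu+b)^{x+y}}\,\der b=\frac{\mathrm B(x,y)}{(1+\nu)^x\nu^y}
\end{equation*}
with $(x,y)=(2m-1,\kappa+2)$ and $(2m,\kappa+1)$. This shows that $\langle f(B)\rangle/g(0)$ is the first fraction in eq.~(\ref{EBn1}). The second one is $1/\cS$.
\end{proof}

All the integrals in these determinants are elementary. On $(0,1)$ and on $(1,\infty)$, each $u_l$ is a sum of terms $|1\pm b|^\kappa$ times a polynomial of degree less than $2m$. The substitution $t=|1\pm b|/(\nu_i+b)$ turns the corresponding integrand into $t^\kappa$ times a polynomial.

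Let us carry this out for $m=1$, where $\kappa=2n+3/2$. Put $U(t)=t^{\kappa+1}[\kappa+2-(\kappa+1)t]$. We integrate $(1+b)^\kappa$ over $[0,R]$, $(1-b)^\kappa$ over $[0,1]$, and $(b-1)^\kappa$ over $[1,\infty)$, each against $(\kappa+1)(\kappa+2)(\nu+b)^{-c}$. With $\mu=1/\nu$, the results are, respectively,
\begin{equation*}
\frac{U\big(\frac{1+R}{\nu+R}\big)-U(\mu)}{(\nu-1)^2},\qquad
\frac{\mu^{\kappa+1}[\kappa+2+(\kappa+1)\mu]}{(\nu+1)^2},\qquad \frac1{(\nu+1)^2}.
\end{equation*}
Multiplying the rows in eq.~(\ref{Dfun}) by $\nu_i^{c+1}$ and expanding along the last column, we find
\begin{equation}\label{m1}
P_\cC=\frac{\sum_iz_i\,v_\cC(\mu_i)}{\sum_iz_i\,v_{GC}(\mu_i)},\qquad
\frac1{z_i}=\mu_i^{\kappa+1}(1-\mu_i^2)^2\prod_{j\neq i}(\mu_i^2-\mu_j^2),
\end{equation}
where
\begin{align*}
v_{GC}(\mu)&=2+\mu^{\kappa+1}\big[(\kappa+1)\mu^2-\kappa-3\big],\\
v_{EB}(\mu)&=\mu^\kappa(1-\mu)^2\big[\kappa+2+(\kappa+1)\mu\big],\\
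v_{ICB}(\mu)&=v_{GC}(\mu)-2+\Big(\frac{2\mu}{1+\mu}\Big)^\kappa(\kappa+2-\kappa\mu).
\end{align*}
For $n=1$, one has $\kappa=7/2$, and these three functions are the three volumes of Ref.~\cite{SLS} up to a common factor. For instance, $2v_{GC}=4+\mu^{9/2}(9\mu^2-13)$ and $2v_{EB}=\mu^{7/2}(1-\mu)^2(11+9\mu)$.

As a second example, take one input and two output modes, so that $\kappa=9$ and $p=6$. The branching rule for Schur polynomials gives $s(y,1^4)=50+60y+45y^2+20y^3$. Hence,
\begin{equation*}
P_{EB}=\frac{10+22\nu}{(1+\nu)^4(10+12\nu^2+9\nu^4+4\nu^6)},
\end{equation*}
which tends to $2/35$ as $\nu\to1$. The corresponding one-mode value is $40/117$.

We now turn to two limits. In the first, the purification of $\sigma$ approaches the maximally entangled state.

\begin{Proposition}\label{prop:ideal}
Let $n\leq m$ and $\mu_1=\dots=\mu_n=\mu\to0$. Then each of $P_{EB}$ and $P_{ICB}$ is asymptotic to a positive constant times $\mu^{n(d-n+1)/2}$.
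\end{Proposition}

\begin{proof}
For equal $\nu_i$, the rows of the determinant in Lemma~\ref{lem:law} are replaced with successive derivatives in $\nu$. The normalized density becomes
\begin{equation*}
C\mu^\theta\,\Delta(b^2)\Delta(b)\prod_jb_j^{2(m-n)}(1+\mu b_j)^{1-c-n},\qquad \theta=2nm-\frac{n(n+1)}2,
\end{equation*}
where $C$ is independent of $\mu$ by scaling. The numerators in eq.~(\ref{P}) are integrals over $[0,1]^n$ of bounded, almost everywhere positive functions against this density. They are therefore asymptotic to positive multiples of $\mu^\theta$. The Pfaffian in eq.~(\ref{gauss}) of Appendix~\ref{app:total} is almost surely a polynomial of degree exactly $n$ in $\nu$, so $\langle g(B)\rangle$ is asymptotic to a positive multiple of $\mu^{-np}$. Finally, $\theta+np=n(d-n+1)/2$.
\end{proof}

The second limit is that of many modes. It is controlled by a bound that holds for all finite sizes.

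\begin{Proposition}\label{prop:large}
For all $n$, $m$, and $\sigma$,
\begin{equation*}
\Big|\ln P_{EB}+p\sum_{j=1}^k\ln\nu_j\Big|\leq d\ln(43m\nu_1),\qquad
\Big|\ln P_{ICB}+p\sum_{j=1}^k\ln\frac{1+\nu_j}2\Big|\leq d\ln(43m\nu_1).
\end{equation*}
\end{Proposition}

\begin{proof}
We use eq.~(\ref{gaugeY}), where $N=\I-X^TX$ and $B=X^TD\Omega_nX$, in the variables $X$ and $A=J-B$. Call this integral $I_\cC$. Its domain lies in the set $\|X\|\leq1$, $\|A\|\leq1$, which has dimension $d-2m$ and some Lebesgue volume $v$. Put $\nu_j=1$ for $j>n$. For $j\leq m$, let $\lambda_j=\nu_j$, $2\nu_j/(1+\nu_j)$, or $1$ if $\cC$ is GC, ICB, or EB, respectively. It suffices to prove
\begin{equation}\label{two}
(43m\nu_1)^{-d}\leq\frac{I_\cC}{v\prod_j\lambda_j^p}\leq1 .
\end{equation}

For the upper bound, note that $\ii D\Omega_n$ has the eigenvalues $\pm\nu_1,\dots,\pm\nu_n$. Consider the vectors $z\in\mathbb C^{2m}$ for which $Xz$ is orthogonal to the eigenvectors belonging to $\nu_l$ with $l\leq\min(j-1,n)$. They form a subspace of codimension at most $j-1$. For a unit vector in it, put $x=\|Xz\|^2\in[0,1]$ and $\beta=z^\dagger\ii Bz\leq\nu_jx$. Complete positivity gives $z^\dagger\ii Jz\leq1-x+\beta\leq\nu_j$. In the ICB case, $\beta\leq\min(\nu_jx,1-x)$, which improves the bound to $2\nu_j/(1+\nu_j)$. In the EB case, $z^\dagger\ii Jz\leq z^\dagger Nz\leq1$. By the min-max principle, the $j$th largest singular value of $J$ is at most $\lambda_j$. Hence, $|\Pf J|\leq\prod_j\lambda_j$.

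For the lower bound, let $x_j=1$, $1/(1+\nu_j)$, or $0$ in the three cases if $j\leq k$, and $x_j=0$ if $j>k$. Let $X_0$ have the diagonal blocks $\sqrt{x_j}\,\I_2$ and zeros elsewhere, and let $A_0=\bigoplus_j(1-x_j)\omega$. The corresponding triple $(N_0,B_0,J_0)$ lies in $\cC$, and $J_0=\bigoplus_j\lambda_j\omega$. Set $\delta=1/(3m)$ and $\epsilon=\delta/(10\nu_1)$. Whenever
\begin{equation}\label{ball}
\|X-\sqrt{1-\delta}\,X_0\|\leq\epsilon,\qquad\|A-(1-\delta)A_0\|\leq\epsilon,
\end{equation}
we have $(N,B,J)=(1-\delta)(N_0,B_0,J_0)+(N',B',J')$ with
\begin{equation*}
N'\geq(\delta-3\epsilon)\I,\qquad\|B'\|\leq3\epsilon\nu_1,\qquad\|J'\|\leq4\epsilon\nu_1 .
\end{equation*}
Since $N'\geq(\|B'\|+\|J'\|)\I$, the primed triple is EB. Therefore, $(N,B,J)$ lies in the convex cone $\cC$. As $\lambda_j\geq1$, the ordered singular values of $J$ are at least $(1-7\delta/5)\lambda_j$, and so $|\Pf J|\geq\frac12\prod_j\lambda_j$. The set (\ref{ball}) has volume at least $v\epsilon^d$. Because $p\leq d/2$ and $30\sqrt2<43$, this proves (\ref{two}).
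\end{proof}

For $n=m$, one has $p=3n^2-3n/2+1$ and $d=6n^2+n$, and eq.~(\ref{headline}) follows. In particular,
\begin{equation*}
\frac{P_{EB}}{P_{ICB}}=\Big(\frac{1+\mu}2\Big)^{3n^3}e^{O(n^2\ln n)} .
\end{equation*}
For many modes, almost every incompatibility breaking channel can thus still distribute entanglement. In the same regime, the factor $\kappa^{m^2}=e^{O(n^2\ln n)}$ in (\ref{sandwich}) is of lower order than the decay of $P_{EB}$.

\section{Conclusions and outlook}

We have extended the Hilbert-Schmidt volumes of Ref.~\cite{SLS} from one mode to arbitrary numbers of input and output modes. Treating the output symplectic form as a variable reduces the problem to integrals over antisymmetric matrices. It yields exact formulas for the total volume and the ICB fraction in all dimensions, and for the EB fraction in all dimensions in which the partial transposition decides separability. It also gives the exact leading rate at which both fractions vanish for many modes.

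The exact value of $P_{EB}$ for $n,m\geq2$ remains open. A related question is what fraction of the channels has a bound entangled CJ state. One may also change the metric. For the Fisher-Rao metric, which lacks the factor $(\det\Sigma)^{-1/2}$ of eq.~(\ref{line}), the proofs of Propositions~\ref{prop:dV} and~\ref{prop:red} apply with $\kappa=0$ in eq.~(\ref{par}). Then $p=1-2m$, and all three reduced volumes diverge at $\Pf J=0$, so a further regularization is needed. The Bures volume element is not a power of a determinant and calls for other methods.

\appendix

\section{Harish-Chandra integral and the proof of Lemma~\ref{lem:g}}\label{app:HC}

Let $A$ and $T$ be real antisymmetric $2m\times2m$ matrices with singular values $a_j$ and $t_j$. The Harish-Chandra formula~\cite{HC,FILZ} reads
\begin{equation*}
\int_{O(2m)}e^{\frac\ii2\Tr(T^TOAO^T)}\,\der O\propto\frac{\det[\cos(t_ia_j)]}{\Delta(t^2)\Delta(a^2)},
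\end{equation*}
with a non-zero constant that depends only on $m$. For even, bounded, exponentially decaying functions $u_0,\dots,u_{m-1}$, put
\begin{equation*}
\{u_l\}(A)=\frac{\det[u_l(a_j)]}{\Delta(a^2)} .
\end{equation*}
By eq.~(\ref{jac}) and Andr\'eief's identity, the Fourier transform of $\{u_l\}$ is a constant multiple of $\{\hat u_l\}$, where $\hat u_l$ is the one-dimensional Fourier transform. For the even derivatives of a single function $h$, the Vandermonde determinants cancel, and
\begin{equation}\label{polya}
\widehat{\{h^{(2l)}\}}(T)\propto\prod_j\hat h(t_j).
\end{equation}
Comparing Fourier transforms, we obtain
\begin{equation}\label{conv}
\{u_l\}*\{h^{(2l)}\}\propto\{u_l*h\}.
\end{equation}
This is the convolution rule for ensembles of derivative type, due to F\"orster, Kieburg, and K\"osters~\cite{FKK} in the antisymmetric case.

To prove Lemma~\ref{lem:g}, fix $R>1$. Let $h$ be even, compactly supported, smooth away from zero, and equal to $|x|^{\kappa-1}$ on $[-R,R]$. It is of class $C^{2m-2}$, because $\kappa-1=p+2m-2$. For $0<x<R$, the derivative $h^{(2l)}(x)$ is a non-zero multiple of $x^px^{2(m-1-l)}$. Hence, $\{h^{(2l)}\}(J)\propto|\Pf J|^p$ for $\|J\|<R$. Next, the $\pi_l$ form a basis of the even polynomials of degree at most $2m-2$, so $\{\pi_l1_{[-1,1]}\}$ is a non-zero multiple of the indicator function of $\|A\|\leq1$. Equation~(\ref{conv}) now gives $g=C\{\varphi_l\}$ for $\|B\|<R-1$. As $R$ is arbitrary and both sides are continuous, this holds for all $B$ with distinct singular values.

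Finally, let the singular values tend to zero one after another, and use $\varphi_l(b)=b^{2l}+o(b^{2l})$. Each step removes one variable and the function with the lowest index from the determinant, and it produces a factor $b_j^2$ in the denominator for every remaining variable. After $m-k$ steps, we obtain the expression in the lemma. After $m$ steps, we find $C=g(0)$.

\section{Distribution of the singular values}\label{app:law}

Let $q\geq m$, and let $G$ be a $2q\times2m$ matrix of independent standard real Gaussian variables. For distinct $w_1,\dots,w_q>0$, consider $G^T(\bigoplus_iw_i^{-1}\omega)G$. Such matrices were studied in Refs.~\cite{Defosseux,FILZ}, and more general products in Ref.~\cite{KFI}. We need the density of the singular values in the form
\begin{equation}\label{wishart}
C_{q,m}\,\Delta(b^2)\,\frac{\prod_iw_i^{2m}}{\Delta(w^2)}\,\det\big[w_i^{2r}\,\big|\,w_i^{-1}e^{-w_ib_j}\big],\qquad 0\leq r<q-m,\quad 1\leq j\leq m .
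\end{equation}
We derive it by the Fourier method of Ref.~\cite{FILZ}. A product of two independent standard Gaussian variables has the characteristic function $(1+t^2)^{-1/2}$. The characteristic function of the matrix is therefore $\prod_j\hat h(t_j)$, with $\hat h(t)=\prod_i(1+t^2/w_i^2)^{-1}$. By eq.~(\ref{polya}), its density is proportional to $\{h^{(2l)}\}$. For $l<q$ and $b>0$, partial fractions give
\begin{equation*}
h^{(2l)}(b)=\frac{(-1)^{q-1}}2\Big(\prod_iw_i^2\Big)\sum_i\Lambda_{li}\,\frac{e^{-w_ib}}{w_i},\qquad
\Lambda_{li}=\frac{w_i^{2l}}{\prod_{i'\neq i}(w_i^2-w_{i'}^2)} .
\end{equation*}
The $q\times q$ matrix $\Lambda$ has determinant $\pm1/\Delta(w^2)$. By Lagrange interpolation, $\sum_i\Lambda_{li}w_i^{2r}$ equals $0$ for $l+r<q-1$ and $1$ for $l+r=q-1$. Thus, the product of $\Lambda$ with the matrix in (\ref{wishart}) is block triangular, and its determinant is a constant times $\det[h^{(2l)}(b_j)]_{l<m}/\prod_iw_i^{2m}$. Together with eq.~(\ref{jac}), this proves (\ref{wishart}).

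We now prove Lemma~\ref{lem:law} for every real $\alpha>n+m-1/2$, with $c=2\alpha-2n$. First, let $n\geq m$. The density of $X$ is proportional to the Wishart integral~\cite{Muirhead}
\begin{equation*}
\det(D+XX^T)^{-\alpha}\propto\int_{W>0}(\det W)^{\alpha-n-1/2}e^{-\frac12\Tr W(D+XX^T)}\,\der W .
\end{equation*}
We read the integrand as a joint density of $X$ and the $2n\times2n$ matrix $W$. Given $W$, we have $X=W^{-1/2}G$. The singular values of $W^{-1/2}\Omega_nW^{-1/2}$ are the inverses of the symplectic eigenvalues $w_i$ of $W$. Hence, the conditional density of the $b_j$ is (\ref{wishart}) with $q=n$.

The marginal density of $W$ is proportional to $(\det W)^{\alpha-n-m-1/2}e^{-\frac12\Tr DW}$. This is the density of $D^{-1/2}G_0G_0^TD^{-1/2}$, for a square standard Gaussian matrix $G_0$, multiplied by $(\det W)^{\alpha-n-m}=\prod_iw_i^{c-2m}$. The symplectic eigenvalues of $D^{-1/2}G_0G_0^TD^{-1/2}$ are the singular values of $G_0^TD^{-1}\Omega_nG_0$. By the square case of (\ref{wishart}), the $w_i$ therefore have a density proportional to
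\begin{equation*}
\Delta(w^2)\,\det[e^{-\nu_iw_j}]\,\prod_iw_i^{c-2m} .
\end{equation*}
We multiply this by (\ref{wishart}) and integrate over $w$ with Andr\'eief's identity. The entries become
\begin{equation*}
\int_0^\infty w^{c+2r}e^{-\nu_iw}\,\der w\propto\nu_i^{-c-1-2r},\qquad
\int_0^\infty w^{c-1}e^{-(\nu_i+b_j)w}\,\der w\propto(\nu_i+b_j)^{-c},
\end{equation*}
as claimed.

Now let $n<m$. The $b_j$ are the symplectic eigenvalues of $Q=XX^T$, whose density is proportional to $(\det Q)^{m-n-1/2}\det(D+Q)^{-\alpha}$. It differs from the density for a square matrix $X$, at the same $\alpha$, by the factor $(\det Q)^{m-n}=\prod_jb_j^{2(m-n)}$. This completes the proof.

\section{Total volume}\label{app:total}

To prove Proposition~\ref{prop:total}, we replace $X$ with $D^{1/2}X$ and obtain
\begin{equation*}
\langle g(B)\rangle\propto\int\der X\,\det(\I+X^TX)^{-\alpha}\int_{\|A\|\leq1}|\Pf(A+X^TD\Omega_nX)|^p\,\der A .
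\end{equation*}
Here and below, the constants do not depend on $D$. The formula extends $\langle g(B)\rangle$ to all $\nu_i\geq0$, with the value $g(0)$ at $D=0$. Insert
\begin{equation*}
\det(\I+X^TX)^{-\alpha}\propto\int_{T>0}(\det T)^{\alpha-m-1/2}e^{-\frac12\Tr T(\I+X^TX)}\,\der T
\end{equation*}
and substitute $G=XT^{1/2}$, $A'=T^{1/2}AT^{1/2}$. The total exponent of $\det T$ is
\begin{equation*}
\Big(\alpha-m-\frac12\Big)-n-\Big(m-\frac12\Big)-\frac p2=0 .
\end{equation*}
The matrix $G$ is now standard Gaussian. Independently of it, $H=T+\ii A'$ ranges over the positive Hermitian matrices with the weight $e^{-\frac12\Tr H}$. This is the complex Wishart law of $(G_1+\ii G_2)^\dagger(G_1+\ii G_2)$, where $G_1,G_2$ are standard real Gaussian $2m\times2m$ matrices. Consequently,
\begin{equation}\label{gauss}
\langle g(B)\rangle\propto\E\,\big|\Pf(G^TD\Omega_nG+G_1^TG_2-G_2^TG_1)\big|^p,
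\end{equation}
which is finite and continuous in $D$.

The matrix in eq.~(\ref{gauss}) is of the type considered in Appendix~\ref{app:law}, with $q=n+2m$ and with $y_i=w_i^{-2}$ running through $\nu_1^2,\dots,\nu_n^2,1^{2m}$. For distinct $w_i$, Andr\'eief's identity shows that the mean of $\prod_jb_j^p$ under (\ref{wishart}) is proportional to
\begin{equation*}
\frac{\prod_iw_i^{2m}}{\Delta(w^2)}\det\big[w_i^{2r}\,\big|\,w_i^{-p-2-2l}\big]=\pm s(y_1,\dots,y_q).
\end{equation*}
By continuity, $\langle g(B)\rangle=C\,s(\nu_1^2,\dots,\nu_n^2,1^{2m})$. Equation~(\ref{schur}) gives $s(0,y_2,\dots,y_q)=s(y_2,\dots,y_q)$ for $q>m$. Setting $D=0$ therefore yields $g(0)=C\,s(1^{2m})$, which fixes the constant.

\end{document}
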